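# Closed-Loop Linear-Quadratic Stochastic Stackelberg Differential Games for Jump-Diffusion Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines the value of the linear-quadratic (LQ) stochastic Stackelberg differential game in which the leader commits to a closed-loop strategy and observes only the state. Although she sees neither the noise nor the follower's control, her value equals the team value, that is, the infimum of her cost over the controls of both players. It is therefore a monotone limit of values given by standard Riccati equations. We first prove this for jump diffusions with controls in the drift, diffusion and jump terms, provided that the leader can affect the follower's cost and that one input direction of the follower acts on the drift alone. Next, for nondegenerate additive Brownian noise and a positive definite state weight of the follower, we show that no memory is needed: linear feedback plus dead-zone terms comes arbitrarily close to the team value. In a scalar example the value is zero, while every affine feedback costs at least $1/6$. Finally, when the leader also pays for the follower's control, we give a necessary and sufficient condition for the two values to agree in the additive-noise model.

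**Key words.** Stackelberg game, closed-loop information, jump diffusions, team solution, hidden action, nonlinear feedback

**AMS subject classifications.** 91A65, 91A15, 93E20, 49N10

## 1. Introduction

We begin with the notation and the problem, and then relate the results to earlier work.

### 1.1. Notation

For a symmetric matrix $S$, write $|x|_S^2=x^\top Sx$. The filtration $(\mathcal F_s)_{0\le s\le T}$ is the augmented filtration of a $d$-dimensional Brownian motion $W$ and an independent Poisson random measure $N$. The intensity of $N$ is $\lambda(de)\,ds$ with $\lambda(E)<\infty$, and $\widetilde N$ is the compensated measure. Let $\mathcal U_i$ be the Hilbert space of square integrable predictable $\mathbb R^{m_i}$-valued processes. Conditional expectation given $\mathcal F_\tau$ is denoted by $\mathbb E_\tau$.

In integrands, $x$ stands for $x(s-)$. The letter $c$ denotes a constant that may change from line to line. The usual conditional $L^2$ estimates for linear stochastic differential equations (SDEs) are used without comment.

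### 1.2. Problem Statement

The leader chooses $u_1$ and the follower chooses $u_2$. The state $x\in\mathbb R^n$ starts from $x(0)=a$ and satisfies

$$
\begin{aligned}
dx={}&[Ax+B_1u_1+B_2u_2]\,ds+\sum_{j=1}^d[C_jx+D_{1j}u_1+D_{2j}u_2]\,dW_j\\
&+\int_E[F(e)x+G_1(e)u_1+G_2(e)u_2]\,\widetilde N(de,ds).
\end{aligned}\tag{1.1}
$$

Player $i$ minimizes

$$
J_i(u_1,u_2)=\mathbb E\Big[\int_0^T\big(|x|^2_{Q_i}+|u_i|^2_{R_i}\big)ds+|x(T)|^2_{M_i}\Big].\tag{1.2}
$$

This is the model of Yong [18] and Moon [12]. It includes additive noise, since a constant coordinate can be appended to the state.

**Assumption 1.** The coefficients are deterministic and independent of time, $F,G_1,G_2$ are in $L^2(\lambda)$, and $Q_i\ge0$, $M_i\ge0$, $R_i>0$.

A *closed-loop strategy* is a Borel function $\gamma$ of the time $s$ and of the state path on $[0,s)$. We require that, for every $u_2\in\mathcal U_2$, equation (1.1) with $u_1=\gamma$ has a unique solution and that the resulting $u_1$ lies in $\mathcal U_1$. The costs are then written $J_i(\gamma,u_2)$. A strategy is *memoryless* if it has the form $\gamma(s,x(s-))$, uniformly Lipschitz in the state, with $\gamma(\cdot,0)$ bounded.

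Once $\gamma$ is announced, the follower solves

$$
\textbf{(CL-F)}\qquad \inf_{u_2\in\mathcal U_2}J_2(\gamma,u_2).
$$

Let $\mathcal R_\eta(\gamma)$ be the set of controls that are optimal up to $\eta>0$. The leader guards against all nearly optimal responses:

$$
\textbf{(CL-L)}\qquad V=\inf_\gamma\overline J_1(\gamma),\qquad
\overline J_1(\gamma)=\inf_{\eta>0}\ \sup_{u_2\in\mathcal R_\eta(\gamma)}J_1(\gamma,u_2).
$$

This formulation requires neither existence nor uniqueness of an exact best response. Let $V_{\rm m}$ be the same infimum over memoryless strategies. Then

$$
V_{\rm team}:=\inf_{\mathcal U_1\times\mathcal U_2}J_1\ \le\ V\ \le\ V_{\rm m}.\tag{1.3}
$$

We treat two cases.

**Assumption 2 (Case I).**

- (a) $J_2(u_1,u_2)$ is not independent of $u_1$.
- (b) Some $w\in\mathbb R^{m_2}$ satisfies $B_2w\ne0$, $D_{2j}w=0$ for all $j$, and $G_2w=0$ $\lambda$-a.e.

**Remark 1.** If (a) fails, the follower faces the same problem for every $\gamma$. Condition (b) concerns one input direction. All other inputs of both players may act on the diffusion and on the jumps.

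**Assumption 3 (Case II).** The filtration is generated by $W$, and

$$
dx=[Ax+B_1u_1+B_2u_2]\,ds+\sigma\,dW,\qquad \sigma\sigma^\top>0,\quad B_1\neq0,\quad Q_2>0.\tag{1.4}
$$

Section 2 studies **(CL-F)** for two explicit families of strategies. Section 3 then proves the main results:

1. In Case I, $V=V_{\rm team}$ (Theorem 3.1).
2. In Case II, $V_{\rm m}=V=V_{\rm team}$ (Theorem 3.2).
3. Affine feedback does not suffice, and the infimum need not be attained (Proposition 3.3).
4. If a positive definite weight on $u_2$ is added to $J_1$ in Case II, the two values agree exactly when the follower's team feedback is already his best response to the leader's (Theorem 3.4).

### 1.3. Literature Review and Main Contributions

Under open-loop information, the LQ game was studied in [18] for diffusions and in [12] for jump diffusions. Those papers represent an open-loop solution in feedback form. The game changes when the leader announces a function of the state, because the follower can then influence her control. This closed-loop problem has been recognized as difficult since Simaan and Cruz [15]; see also [2, Chapter 7].

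For deterministic games, Başar and Selbuz [3], Başar and Olsder [1], and Tolwinski [16] constructed strategies that enforce a team solution. They rely on the fact that the state reveals a deviation. Papavassilopoulos and Cruz [13] derived necessary conditions for memoryless strategies.

For stochastic games, the closest results are the following.

- Bensoussan, Chen and Sethi [4] let the strategy depend on the noise and on the current state. They reduce the problem to affine strategies with noise-dependent coefficients and a bounded gain. Solvability of the resulting Riccati system is left open.
- Li and Shi [9] obtain necessary conditions within the class of linear feedbacks.
- Hernández, Hernández-Santibáñez, Hubert and Possamaï [6] treat observation of the state path alone. They characterize the value through a stochastic target problem and a system of Hamilton–Jacobi–Bellman equations. In their example, which has bounded controls, this value is strictly worse than the team value. The team value is reached there once the leader also observes the noise.
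- Lü, Ma and Wang [10] replace commitment by a time-consistent equilibrium in linear feedbacks.

To our knowledge, the closed-loop value of the stochastic LQ game has not been identified before, with or without memory.

The difficulty is that noise hides the follower's control. A sanction triggered by the state can therefore fall on an obedient follower, and the leader pays for carrying it out. Mirrlees [11] approached the first best in a static model through rare severe penalties, while Holmström and Milgrom [7] showed that such schemes fail against an agent who adjusts his effort continuously. Our strategies make use of that ability to adjust. The follower avoids the sanction by his own effort, and this effort serves as the penalty.

Several ingredients are borrowed. Sanctions go back to [3, 16], and running performance scores to continuous-time contract theory [7, 14]. The logarithmic barrier is familiar from state-constrained control [8], and treating a cheaply controlled coordinate as a control is Goh's transformation [5]. Proposition 3.3 is in the spirit of Witsenhausen's example [17].

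## 2. Stochastic Optimal Control for the Follower

We recall the classical one-player result; see [19, Chapter 6] and, with jumps, [12, 20]. Consider a system of the form (1.1) with a single control $u$, control matrices $(B,D_j,G)$, and weights $Q,M\ge0$, $R>0$. Set

$$
\begin{aligned}
\mathcal S&=B^\top P+\sum_jD_j^\top PC_j+\int_EG^\top PF\,d\lambda,\\
\mathcal N&=R+\sum_jD_j^\top PD_j+\int_EG^\top PG\,d\lambda .
\end{aligned}
$$

The Riccati equation

$$
\dot P+A^\top P+PA+\sum_jC_j^\top PC_j+\int_EF^\top PF\,d\lambda+Q-\mathcal S^\top\mathcal N^{-1}\mathcal S=0,\quad P(T)=M,\tag{2.1}
$$

has a unique positive semidefinite solution on $[0,T]$. With $\Theta=-\mathcal N^{-1}\mathcal S$, the conditional cost from a stopping time $\tau$ equals

$$
|x(\tau)|^2_{P(\tau)}+\mathbb E_\tau\int_\tau^T|u-\Theta x|^2_{\mathcal N}\,ds.\tag{2.2}
$$

### 2.1. Response to a terminal test

Let Assumptions 1 and 2 hold. In this subsection, $P$ and $\Theta$ correspond to the follower's data $(B_2,D_{2j},G_2,Q_2,R_2,M_2)$. Let $q(u_1)^2$ be the value of $J_2(u_1,0)$ when $a=0$.

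**Lemma 2.1.** There is $w_1\in\mathbb R^{m_1}$ such that $I(h):=q(w_1\mathbf 1_{(T-h,T]})^2>0$ for all small $h>0$.

*Proof.* The function $q$ is a continuous seminorm on $\mathcal U_1$. If it vanished identically, linearity of (1.1) would make $J_2$ independent of $u_1$.

The processes $\mathbf 1_{\mathcal B}\,w\mathbf 1_{(t,T]}$ with $\mathcal B\in\mathcal F_t$ span a dense subspace of $\mathcal U_1$. On such a process, $q^2$ equals $\mathbb P(\mathcal B)\,q(w\mathbf 1_{(t,T]})^2$. Hence $I\not\equiv0$ for some $w_1$.

Under a constant control, the first two moments of $x$ solve a linear differential equation with constant coefficients. Thus $I$ extends to an entire function, and its zeros are isolated. ∎

Put $\mathcal D(w)=\sum_j|D_{2j}w|^2+\int_E|G_2w|^2d\lambda$. By Assumption 2(b), we can choose and scale $\ell\in\mathbb R^n$ so that

$$
\max\{2\langle\ell,B_2w\rangle-|w|^2_{R_2}:\mathcal D(w)=0\}=1.
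$$

The maximizer $w_2$ satisfies $\mathcal D(w_2)=0$ and $\langle\ell,B_2w_2\rangle=|w_2|_{R_2}^2=1$. Define

$$
b_\nu=\max_w\Big\{2\langle\ell,B_2w\rangle-|w|_{R_2}^2-\frac\nu8\mathcal D(w)\Big\}.\tag{2.3}
$$

The maximizers in (2.3) are bounded, and their limit points as $\nu\to\infty$ lie in the kernel of $\mathcal D$. Hence $b_\nu\downarrow1$.

Fix a bounded measurable gain $K(\cdot)$, a number $\mu\ge1$, and $h<\min\{1,T\}$ with $I(h/2)>0$. For large $\nu$, set

$$
\delta=\nu^{-3/2},\qquad t_0=T-h,\qquad t_1=t_0+\delta<t_2=T-h/2.
$$

The strategy $\gamma_\nu$ has three stages.

**(i)** On $[0,t_0]$, the leader uses $u_1=Kx$ and records

$$
\Psi=\int_0^{t_0}\big(|x|^2_{Q_1}+|Kx|^2_{R_1}\big)ds+|x(t_0)|^2_{M_1},\qquad \xi=\mu\Psi .
$$

**(ii)** On $(t_0,t_2]$, she uses $u_1=0$. During $[t_0,t_1]$, she monitors the score

$$
Z(s)=2\nu\langle\ell,\Delta(s)\rangle-b_\nu\nu^2(s-t_0)-\nu|\Delta(s)|^2,\qquad \Delta(s)=x(s)-x(t_0).
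$$

Let $\tau=\inf\{s\in[t_0,t_1]:Z(s)>\xi\}$, with $\inf\emptyset=t_1$. The follower fails the test on the event

$$
\mathcal A=\{Z\le\xi\text{ throughout }[t_0,t_1]\}\in\mathcal F_\tau.
$$

His shortfall $Y=(\xi-Z(\tau))^+$ vanishes off $\mathcal A$.

**(iii)** On $(t_2,T]$, she applies the sanction $u_1=Lw_1$, where

$$
L=\big[\kappa\,(Y+|x(\tau)|^2)\big]^{1/2}\mathbf 1_{\mathcal A}.
$$

The constant $\kappa$ is chosen in the proof below and does not depend on $\nu$.

All these quantities are Borel functions of the observed path. The state equation is solved stage by stage, and $\mathbb EL^2<\infty$ for every $u_2\in\mathcal U_2$. Thus $\gamma_\nu$ is a closed-loop strategy.

The next result shows that the test effectively charges the follower the amount $\xi$, at almost no cost to the leader. Define

$$
\widehat J(u_2)=\mathbb E\Big[\int_0^{t_0}\big(|x|^2_{Q_2}+|u_2|^2_{R_2}\big)ds+|x(t_0)|^2_{P(t_0)}+\mu\Psi\Big],
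\qquad \widehat V=\inf_{u_2}\widehat J(u_2).
$$

This functional depends only on the restriction of $u_2$ to $[0,t_0]$.

**Proposition 2.2.** For a suitable $\kappa$, every choice of $u_2^\nu\in\mathcal R_{1/\nu}(\gamma_\nu)$ satisfies, as $\nu\to\infty$,

$$
\widehat J(u_2^\nu)\to\widehat V,\qquad
J_1(\gamma_\nu,u_2^\nu)\le\mathbb E\Psi+c_0\sqrt h\,\mathbb E|x(t_0)|^2+o(1).
$$

Here $\Psi$ and $x$ are generated by $u_2^\nu$, and $c_0$ does not depend on $K$, $\mu$ or $h$.

*Proof.* Constants $c$ may depend on $K,\mu,h$, but not on $\nu$. For $s\in[t_0,t_1]$, let

$$
m(s)=\Delta(s)-\int_{t_0}^s(Ax+B_2u_2)\,ds'
$$

be the martingale part of $\Delta$.

*Step 1: costs after the test.* For any $u_2$, set

$$
\mathcal C_i=\mathbb E_\tau\Big[\int_\tau^T(|x|^2_{Q_i}+|u_i|^2_{R_i})\,ds+|x(T)|^2_{M_i}\Big],
\qquad \mathcal E=\mathcal C_2-Y-|x(\tau)|^2_{P(\tau)}.
$$

We claim that, for a suitable $\kappa$,

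$$
\mathcal E\ge0,\qquad \mathcal C_1\le|x(\tau)|^2_{M_1}+c_0\sqrt h\,|x(\tau)|^2+c\,\mathcal E.\tag{2.4}
$$

Off $\mathcal A$, the leader uses zero after $\tau$. By (2.2), $\mathcal E=\mathbb E_\tau\int_\tau^T|u_2-\Theta x|^2_{\mathcal N}ds\ge0$. Consequently,

$$
\mathbb E_\tau\sup_{[\tau,T]}|x-x(\tau)|^2\le c_0\big(h|x(\tau)|^2+\mathcal E\big),
$$

and (2.4) follows from Young's inequality.

On $\mathcal A$ we have $\tau=t_1$. Split the subsequent state into the responses to $x(\tau)$, to the sanction, and to $u_2$. The response to the sanction alone has conditional state cost $L^2I(h/2)$ for the follower. The other two have conditional state costs at most $c|x(\tau)|^2$ and $c\,\mathcal C_2$, the latter because $R_2>0$. The triangle inequality therefore gives

$$
c_1L^2\le\mathcal C_2+|x(\tau)|^2,
$$

with $c_1>0$ independent of $\nu$ and $\kappa$. Choose $\kappa$ so that $c_1\kappa\ge2(1+\sup|P|)$. Then

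$$
\tfrac12\big(\mathcal C_2+|x(\tau)|^2\big)\ge Y+|x(\tau)|^2+|x(\tau)|^2_{P(\tau)},
$$

and hence $\mathcal E\ge\frac12(\mathcal C_2+|x(\tau)|^2)$. Since $\mathcal C_1\le c(L^2+|x(\tau)|^2+\mathcal C_2)$, we get $\mathcal C_1\le c\,\mathcal E$ on $\mathcal A$. This proves (2.4).

*Step 2: a lower bound for the follower.* Let $u_2$ be any control with $J_2(\gamma_\nu,u_2)\le\widehat V+2$. Then $\mathbb E\int_0^T|u_2|^2ds$ and $\mathbb E\sup_{[0,t_1]}|x|^2$ are at most $c$. The Itô isometry and the Cauchy–Schwarz inequality yield

$$
\mathbb E\int_{t_0}^\tau\mathcal D(u_2)\,ds\le2\,\mathbb E|m(\tau)|^2+c\delta\le4\,\mathbb E|\Delta(\tau)|^2+c\delta .
$$

Taking $w=u_2/\nu$ in (2.3) gives

$$
2\nu\langle\ell,B_2u_2\rangle-b_\nu\nu^2\le|u_2|^2_{R_2}+\frac\nu8\mathcal D(u_2).
$$

Since $\mathbb Em(\tau)=0$ and $\nu\delta=\nu^{-1/2}$, it follows that

$$
\mathbb EZ(\tau)\le\mathbb E\int_{t_0}^\tau|u_2|^2_{R_2}ds-\frac\nu2\mathbb E|\Delta(\tau)|^2+c\nu^{-1/2}.
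$$

Now use $Z(\tau)+Y\ge\xi$ and the definition of $\mathcal E$:

$$
\begin{aligned}
J_2(\gamma_\nu,u_2)\ge{}&\mathbb E\Big[\int_0^{t_0}(|x|^2_{Q_2}+|u_2|^2_{R_2})\,ds+\xi+|x(\tau)|^2_{P(\tau)}\Big]\\
&+\mathbb E\mathcal E+\frac\nu2\mathbb E|\Delta(\tau)|^2-c\nu^{-1/2}.
\end{aligned}
$$

In particular, uniformly over these controls,

$$
\mathbb E|\Delta(\tau)|^2\le c/\nu,\qquad
J_2(\gamma_\nu,u_2)\ge\widehat J(u_2)+\mathbb E\mathcal E-o(1).\tag{2.5}
$$

*Step 3: an upper bound for the follower.* Fix $u_2$ on $[0,t_0]$ and continue it by $\nu w_2$ on $(t_0,\tau]$. After $\tau$, use $\Theta x$ off $\mathcal A$ and zero on $\mathcal A$. Put

$$
\theta=\nu^2\,\mathbb E_{t_0}[\tau-t_0]\le\nu^{1/2},\qquad \Lambda=1+\xi+|x(t_0)|^2\in L^1 .
$$

The conditional control cost during the test is exactly $\theta$. Because $\mathcal D(w_2)=0$, this control adds no noise. Doob's inequality gives, for large $\nu$,

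$$
\mathbb E_{t_0}\sup_{[t_0,\tau]}|\Delta|^2\le c\delta\big(|x(t_0)|^2+\theta\big).\tag{2.6}
$$

Here the drift $\nu B_2w_2$ contributes at most $c\nu^2\mathbb E_{t_0}(\tau-t_0)^2\le c\delta\theta$, and a term $c\delta\,\mathbb E_{t_0}\sup|\Delta|^2$ has been absorbed on the left. Thus

$$
Z(\tau)=(2-b_\nu)\nu^2(\tau-t_0)+2\nu\langle\ell,m(\tau)\rangle+\varrho,
\qquad \mathbb E_{t_0}|\varrho|\le c\nu^{-1/2}(\Lambda+\theta),\tag{2.7}
$$

where $\varrho=2\nu\int_{t_0}^\tau\langle\ell,Ax\rangle ds-\nu|\Delta(\tau)|^2$.

The value $Z(\tau)$ can exceed $\xi$ only through a jump. A jump with mark $e$ increases $Z$ by at most $2\nu(|\ell|+|\Delta(s-)|)\,|F(e)x(s-)|$. Sum this bound over the jumps in $(t_0,\tau]$, and use $\lambda(E)<\infty$ and (2.6):

$$
\mathbb E_{t_0}(Z(\tau)-\xi)^+\le c\nu^{-1/2}\Lambda .
$$

Taking conditional expectations in (2.7) now gives $(2-b_\nu)\theta\le\xi+c\nu^{-1/2}(\Lambda+\theta)$. Therefore

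$$
\theta\le\xi+o(1)\Lambda,\qquad
\pi:=\mathbb P(\mathcal A\mid\mathcal F_{t_0})\le\frac{\theta}{\nu^2\delta}\le c\Lambda\nu^{-1/2},\tag{2.8}
$$

with a deterministic $o(1)$. By (2.6) and (2.8),

$$
\nu^2\,\mathbb E_{t_0}|m(\tau)|^2\le c\nu^2\,\mathbb E_{t_0}\int_{t_0}^\tau|x|^2ds\le c\Lambda^2 .
$$

For large $\nu$, (2.7) implies $Y\le\mathbf 1_{\mathcal A}(\xi+2\nu|\ell||m(\tau)|)+|\varrho|$. Hence

$$
\mathbb E_{t_0}\big[Y+\mathbf 1_{\mathcal A}|x(\tau)|^2\big]\le c\Lambda\big(\sqrt\pi+\nu^{-1/2}\big).
$$

Since $\pi\le1$ and $\pi\to0$ almost surely, dominated convergence gives $\mathbb EL^2\to0$.

On $\mathcal A$, the follower's continuation cost is at most $cL^2$. Off $\mathcal A$, it equals $|x(\tau)|^2_{P(\tau)}$. By (2.6) and (2.8), his total cost is at most $\widehat J(u_2)+o(1)$. Thus

$$
\limsup_{\nu\to\infty}\ \inf_{u_2}J_2(\gamma_\nu,u_2)\le\widehat V.\tag{2.9}
$$

*Step 4: conclusion.* By (2.9), Step 2 applies to $u_2^\nu$ for large $\nu$. Comparing (2.5) with (2.9) gives $\widehat J(u_2^\nu)\to\widehat V$ and $\mathbb E\mathcal E\to0$. The leader's expected cost on $[t_0,\tau]$ is $O(\delta)$. Her remaining cost is bounded by (2.4), where $x(\tau)$ may be replaced by $x(t_0)$ in view of (2.5). ∎

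### 2.2. Response to dead-zone feedback

Let Assumptions 1 and 3 hold, and suppose that $k=\operatorname{rank}B_2\ge1$. Choose orthogonal coordinates $x=(z,y)\in\mathbb R^k\times\mathbb R^{n-k}$ in which the range of $B_2$ is $\mathbb R^k\times\{0\}$.

Fix $w_1$ with $B_1w_1\ne0$, a bounded measurable gain $K$, and a $C^1$ matrix function $\Phi$. Put

$$
\gamma^0(s,x)=K(s)x,\qquad H(s)=[\,I_k,\ -\Phi(s)\,].
$$

The matrix $HB_2$ is constant and maps onto $\mathbb R^k$.

**Lemma 2.3.** Let $\tau\le T$ be a stopping time with $x(\tau)\in L^2$, and let $0<\varepsilon\le1$. Let $\zeta$ be an $\mathcal F_\tau$-measurable Lipschitz path with $\zeta(\tau)=H(\tau)x(\tau)$. Under $\gamma^0$, there is a control on $(\tau,T]$ for which $|Hx-\zeta|<\varepsilon$ throughout $[\tau,T]$ and

$$
\mathbb E_\tau\Big[\int_\tau^T(|x|^2+|u_2|^2)\,ds+|x(T)|^2\Big]
\le c\Big(\varepsilon^{-2}+|x(\tau)|^2+\int_\tau^T|\dot\zeta|^2ds\Big).
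$$

The constant depends only on the game, $K$ and $H$.

*Proof.* Let $\alpha=\sup_s\operatorname{tr}(H\sigma\sigma^\top H^\top)$. Solve, up to the exit time from the open ball of radius $\varepsilon$,

$$
d\chi=-\frac{2\alpha\chi}{g}\,ds+H\sigma\,dW,\qquad g=\varepsilon^2-|\chi|^2,\quad\chi(\tau)=0 .
$$

We have $1/g\le2\varepsilon^{-2}+|\chi|^2/g^2$, as is seen by comparing $|\chi|^2$ with $\varepsilon^2/2$. The drift of the nonnegative process $-\log(g/\varepsilon^2)$ is therefore at most

$$
-2\alpha|\chi|^2/g^2+\alpha/g\le-\alpha|\chi|^2/g^2+2\alpha\varepsilon^{-2}.
$$

By localization, $\chi$ does not exit the ball, and $\mathbb E_\tau\int_\tau^T|\chi|^2g^{-2}ds\le2T\varepsilon^{-2}$. Using a right inverse of $HB_2$, define $u_2$ by

$$
HB_2u_2=\dot\zeta-2\alpha\chi/g-\big(\dot H+H(A+B_1K)\big)x .
$$

Then $Hx=\zeta+\chi$, and the linear SDE estimate gives the bound. ∎

Fix $0<r\le1$ with $r^2<T$. Take finitely many disjoint time windows $I_j=[s_j,s_j+3\delta]\subset(r^2,T)$. For each $j$, let $\ell_j(s)$ be a fixed row of $H(s)$, possibly with its sign reversed. Assume that

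$$
\langle\ell_j(s),B_1w_1\rangle\ge\beta>0\quad\text{on }I_j.\tag{2.10}
$$

Let $\mathcal K$ be the closed convex set of controls $u_2$ whose state under $\gamma^0$ satisfies, almost surely,

$$
|\langle\ell_j(s),x(s)\rangle|\le r\qquad\text{for all }s\in[s_j,s_j+\delta]\text{ and all }j .
$$

Apply Lemma 2.3 with $\tau=0$, $\varepsilon=r/2$ and $\zeta(s)=(1-s/r^2)^+H(0)a$. This gives a control $u_2^\circ\in\mathcal K$ with $|Hx|<r/2$ on $[r^2,T]$. Hence the uniformly convex functional $J_2(\gamma^0,\cdot)$ has a unique minimizer $\bar u_2$ on $\mathcal K$, and

$$
\bar v:=J_2(\gamma^0,\bar u_2)\le cr^{-2},\tag{2.11}
$$

where $c$ does not depend on $r$ or on the windows.

We now enforce these constraints without memory. For $\nu,\bar p\ge1$, define a radius $\rho_j$ and a gain $p_j$ on the three thirds of $I_j$ as follows.

| Time | $\rho_j(s)$ | $p_j(s)$ |
|---|---|---|
| $[s_j,\,s_j+\delta]$ | $r$ | $\bar p$ |
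| $(s_j+\delta,\,s_j+2\delta]$ | $r+\nu(s-s_j-\delta)/\delta$ | $\bar p$ |
| $(s_j+2\delta,\,s_j+3\delta]$ | $r+\nu$ | $\min\Big\{\bar p,\ \dfrac{s_j+3\delta-s}{s-s_j-2\delta}\Big\}$ |

The gain is Lipschitz, vanishes at the end of the window, and satisfies

$$
-\dot p_j\le(1+p_j)^2/\delta\quad\text{a.e.}\tag{2.12}
$$

With $\kappa=(1+1/\delta)/\beta$, define the memoryless strategy

$$
\begin{aligned}
\gamma_\nu(s,x)&=K(s)x+\kappa\sum_j\mathbf 1_{I_j}(s)\,p_j(s)\,\varphi_j(s,x)\,w_1,\\
\varphi_j(s,x)&=\operatorname{sgn}\langle\ell_j(s),x\rangle\,\big(|\langle\ell_j(s),x\rangle|-\rho_j(s)\big)^+ .
\end{aligned}\tag{2.13}
$$

The added term vanishes in the dead zone $|\langle\ell_j,x\rangle|\le\rho_j$. Outside it, the term pushes the state further away.

**Proposition 2.4.** One can choose $\bar p=\bar p(\nu)$ so that, for every choice of $u_2^\nu\in\mathcal R_{1/\nu}(\gamma_\nu)$,

$$
J_1(\gamma_\nu,u_2^\nu)\to J_1(\gamma^0,\bar u_2)\qquad\text{as }\nu\to\infty .
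$$

*Proof.* Constants may now depend on $r$ and on the windows, but not on $\bar p$. Dependence on $\nu$ is indicated by a subscript.

*Step 1: staying in the dead zones costs at most $\bar v+o(1)$.* Fix $\theta\in(0,1)$. Let $x^\theta$ be the state generated under $\gamma^0$ by $(1-\theta)\bar u_2+\theta u_2^\circ$. On the first third of each window, $|\langle\ell_j,x^\theta\rangle|\le r-\theta r/2$.

Let $\tau_\nu$ be the first time in any window at which

$$
|\langle\ell_j,x^\theta\rangle|\ge\rho_j-\theta r/4,
$$

with $\tau_\nu=\infty$ if there is none. By continuity of the paths, $\mathbb P(\tau_\nu<\infty)\to0$, and equality holds at $\tau_\nu$ when it is finite.

At $\tau_\nu$, switch to the control of Lemma 2.3 with $\varepsilon=\theta r/4$. Keep $\zeta$ constant until the current window ends. If another window follows, move $\zeta$ linearly to zero during the gap and keep it there.

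Since each $\rho_j$ is nondecreasing, the state never leaves a dead zone. It is therefore also the state under $\gamma_\nu$. The switch adds at most

$$
c_\theta\,\mathbb E\big[(1+\sup|x^\theta|^2)\mathbf 1_{\{\tau_\nu<\infty\}}\big]\to0
$$

to the follower's cost. Letting $\theta\downarrow0$, we obtain, for any choice of $\bar p(\nu)$,

$$
\limsup_{\nu\to\infty}\ \inf_{u_2}J_2(\gamma_\nu,u_2)\le\bar v.\tag{2.14}
$$

*Step 2: the energy of the added term.* For any $u_2$, put $f=\gamma_\nu(s,x)-Kx$. Let $O\subset\Omega\times[0,T]$ be the set on which $s\in I_j$ and $\varphi_j\ne0$ for some $j$. Let $O'$ be the part of $O$ in the first two thirds of the windows. Write $\operatorname{meas}$ for $\mathbb P\otimes ds$.

Fix a window and drop its index. The function $p\varphi^2$ is nonnegative, vanishes at the final time, and is $C^1$ and convex in $\langle\ell,x\rangle$. Apply Itô's formula, after mollification, and discard the nonnegative second-order term. By (2.10),

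$$
0\ge\mathbb E\int_I\big[\dot p\,\varphi^2+2\beta\kappa\,p^2\varphi^2-2p|\varphi|\,\Gamma\big]ds,
\qquad \Gamma=c(|x|+|u_2|)+\dot\rho .
$$

Use (2.12), the identity $2\beta\kappa=2+2/\delta$, and $2p|\varphi|\Gamma\le p^2\varphi^2+\Gamma^2\mathbf 1_{\{\varphi\ne0\}}$. This gives

$$
\mathbb E\int_Ip^2\varphi^2ds\le\mathbb E\int_I\big(2\varphi^2/\delta+\Gamma^2\mathbf 1_{\{\varphi\ne0\}}\big)ds .
$$

Since $|\varphi|\le c|x|$, summing over the windows yields

$$
\mathbb E\int_0^T|f|^2ds\le c\,\mathbb E\int_0^T\mathbf 1_O\big(|x|^2+|u_2|^2\big)ds+c\nu^2\operatorname{meas}(O').\tag{2.15}
$$

*Step 3: the choice of $\bar p$.* Suppose that $J_2(\gamma_\nu,u_2)\le\bar v+2$. Since $Q_2,R_2>0$, we have $\mathbb E\int_0^T(|x|^2+|u_2|^2)ds\le c$. By (2.15), $\mathbb E\int_0^T|f|^2ds\le c_\nu$. In particular, $\mathbb E\int\varphi_j^2ds\le c_\nu\bar p^{-2}$ over the first two thirds of $I_j$.

Consider $U=\pm\langle\ell_j,x\rangle-\rho_j$ on $I_j$. Its drift is bounded in $L^2$ by $c_\nu$. Its quadratic variation has density bounded below, because $|\ell_j|\ge1$ and $\sigma\sigma^\top>0$.

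Apply the Itô–Tanaka formula to a convex function $\psi$ with $\psi''=\mathbf 1_{(0,\varepsilon)}$ and $|\psi'|\le\varepsilon$. We get $\operatorname{meas}\{0<U<\varepsilon\}\le c_\nu\varepsilon$. Together with Chebyshev's inequality, this gives

$$
\operatorname{meas}(O')\le c_\nu\big(\varepsilon+(\bar p\varepsilon)^{-2}\big).
$$

Take $\varepsilon=\bar p^{-2/3}$, and choose $\bar p(\nu)$ so large that $\operatorname{meas}(O')\le\nu^{-3}$ for all these controls.

On $O\setminus O'$ we have $|x|\ge\nu/c$, so this set has measure at most $c\nu^{-2}$. Thus $\operatorname{meas}(O)\to0$, and (2.15) bounds $f$ in $L^2$ uniformly in $\nu$.

*Step 4: passage to the limit.* By (2.14), Step 3 applies to $u_2^\nu$ for large $\nu$. Denote the associated objects by $x^\nu,f^\nu,O^\nu$. The processes $f^\nu$ are bounded in $L^2$ and supported on sets of vanishing measure, so they tend weakly to zero.

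Along a subsequence, $u_2^\nu$ converges weakly to some $u_2\in\mathcal U_2$. The state is a continuous affine function of $(f^\nu,u_2^\nu)$. Hence $(x^\nu,x^\nu(T))$ converges weakly to $(x,x(T))$, where $x$ is generated by $(\gamma^0,u_2)$.

Multiplying $x^\nu$ and $u_2^\nu$ by $\mathbf 1_{(O^\nu)^c}$ does not change their weak limits. The truncated states satisfy the convex constraints defining $\mathcal K$, so $u_2\in\mathcal K$. Weak lower semicontinuity gives

$$
\liminf_\nu\mathbb E\Big[\int_0^T\mathbf 1_{(O^\nu)^c}\big(|x^\nu|^2_{Q_2}+|u_2^\nu|^2_{R_2}\big)ds+|x^\nu(T)|^2_{M_2}\Big]\ge J_2(\gamma^0,u_2)\ge\bar v.
$$

Comparison with (2.14) shows that $u_2=\bar u_2$ and that the running cost incurred on $O^\nu$ tends to zero. By (2.15), $f^\nu\to0$ strongly.

Each weakly lower semicontinuous term of $J_2$ must converge, because their sum does. In particular, the $R_2$-norms of $u_2^\nu$ converge to that of $\bar u_2$. Hence $u_2^\nu\to\bar u_2$ strongly, and the leader's costs converge. The limit does not depend on the subsequence. ∎

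## 3. Stochastic Optimal Control for the Leader

Let $\Pi_\varepsilon$ solve (2.1) for the joint control $(u_1,u_2)$, with control matrices $[B_1,B_2]$, $[D_{1j},D_{2j}]$, $[G_1,G_2]$ and weights

$$
Q=Q_1,\qquad M=M_1,\qquad R=\operatorname{diag}(R_1,\varepsilon R_2).
$$

Then $|a|^2_{\Pi_\varepsilon(0)}$ is the minimum of $J_1+\varepsilon\,\mathbb E\int_0^T|u_2|_{R_2}^2ds$. Interchanging two infima gives

$$
V_{\rm team}=\lim_{\varepsilon\downarrow0}|a|^2_{\Pi_\varepsilon(0)}.\tag{3.1}
$$

We will use the following consequence of the definition of $\overline J_1$. Any upper bound on $\limsup_\nu J_1(\gamma_\nu,u_2^\nu)$ that holds for all choices of $u_2^\nu\in\mathcal R_{1/\nu}(\gamma_\nu)$ also bounds $\limsup_\nu\overline J_1(\gamma_\nu)$.

### 3.1. Case I: jump diffusions and strategies with memory

**Theorem 3.1.** Under Assumptions 1 and 2, for every $T>0$ and every initial state $a$,

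$$
V=V_{\rm team}=\lim_{\varepsilon\downarrow0}|a|^2_{\Pi_\varepsilon(0)}.
$$

The three-stage strategies of Section 2.1 come arbitrarily close to this value.

*Proof.* Fix $\varepsilon>0$. By (3.1), there are a bounded linear feedback $u_1=Kx$ and a control $u_2^*\in\mathcal U_2$ whose joint cost for the leader is at most $V_{\rm team}+\varepsilon$. Let $x^*$ be their state, and set

$$
c_*=J_2(Kx^*,u_2^*)+\sup_s|P(s)|\,\sup_s\mathbb E|x^*(s)|^2,\qquad \mu=\max\{1,c_*/\varepsilon\},
$$

where $P$ is the follower's Riccati solution.

For small $h$, the value of $\mathbb E\Psi$ along $x^*$ is at most $V_{\rm team}+2\varepsilon$, by mean-square continuity of $x^*$. Hence

$$
\widehat V\le c_*+\mu(V_{\rm team}+2\varepsilon).
$$

Take any $u_2^\nu\in\mathcal R_{1/\nu}(\gamma_\nu)$. Proposition 2.2 gives

$$
\limsup_\nu\mathbb E\Psi\le\widehat V/\mu\le V_{\rm team}+3\varepsilon .
$$

It also gives $\limsup_\nu\mathbb E\int_0^{t_0}|u_2^\nu|^2_{R_2}ds\le\widehat V$. Therefore $\limsup_\nu\mathbb E|x(t_0)|^2\le c$, with $c$ independent of $h$. The second conclusion of Proposition 2.2 now yields

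$$
V\le V_{\rm team}+3\varepsilon+c_0c\sqrt h .
$$

Let $h\downarrow0$ and then $\varepsilon\downarrow0$. The reverse inequality is (1.3). ∎

### 3.2. Case II: additive noise and memoryless strategies

**Theorem 3.2.** Under Assumptions 1 and 3, for every $T>0$ and every initial state $a$,

$$
V_{\rm m}=V=V_{\rm team}.
$$

Linear feedbacks with finitely many dead-zone terms, as in (2.13), come arbitrarily close to this value.

*Proof.* If $B_2=0$, the leader's optimal linear feedback attains $V_{\rm team}$. Otherwise, use the coordinates of Section 2.2 and fix $\varepsilon>0$. When $k=n$, the component $y$ is absent and the reduced cost below is zero with $K=0$.

*Step 1: a reduced team problem.* The equation for $y$ does not contain $u_2$. In block notation it reads

$$
dy=\big(A_{yz}z+A_{yy}y+B_{1y}u_1\big)ds+\sigma_y\,dW.\tag{3.2}
$$

Since $M_1\ge0$, there is a matrix $\Phi_T$ such that $z=\Phi_Ty$ minimizes $|(z,y)|^2_{M_1}$ for each $y$. Regard $(z,u_1)$ as a square integrable control in (3.2), with cost

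$$
\widetilde J=\mathbb E\Big[\int_0^T\big(|(z,y)|^2_{Q_1}+|u_1|^2_{R_1}\big)ds+|(\Phi_Ty(T),y(T))|^2_{M_1}\Big].
$$

Every pair $(u_1,u_2)$ produces such a control with $\widetilde J\le J_1$. Hence $\inf\widetilde J\le V_{\rm team}$.

Adding a small multiple of $\mathbb E\int|z|^2ds$ gives a regular LQ problem. Its solution provides $C^1$ feedbacks $z=\Phi(s)y$ and $u_1=K_0(s)y$ with

$$
\widetilde J<V_{\rm team}+\varepsilon.\tag{3.3}
$$

This cost is continuous under bounded a.e. convergence of $\Phi$. We may therefore modify $\Phi$ near $T$ so that $\Phi(T)=\Phi_T$, preserving (3.3).

We may also arrange that $H(s)B_1w_1\ne0$ for a.e. $s$. This is automatic if the $y$-component $b_y$ of $B_1w_1$ vanishes. Otherwise, choose $\Phi_0$ with $\Phi_0b_y\ne0$ and replace $\Phi$ by $\Phi+\theta(T-s)\Phi_0$. For distinct $\theta$, the zero sets of $HB_1w_1$ in $[0,T)$ are disjoint. All but countably many of them are null, so a small $\theta$ will do.

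Finally, by Fubini's theorem, almost every rotation of the $z$-coordinates makes each component of $H(s)B_1w_1$ nonzero for a.e. $s$. Fix such a rotation, and put $K=[0,K_0]$.

*Step 2: the windows.* Take $r$ small. For each row of $H$, choose finitely many times in $(r^2,T)$ at which that row does not annihilate $B_1w_1$. Choose them so that every point of $[r^2,T]$ lies within $r^4$ of one of them, and so that all selected times are distinct.

Use these times as the $s_j$, with the corresponding rows as the $\ell_j$. For small $\delta$ and suitable signs, the windows are disjoint, lie in $(r^2,T)$, and satisfy (2.10). Proposition 2.4 gives

$$
V_{\rm m}\le J_1(\gamma^0,\bar u_2).\tag{3.4}
$$

*Step 3: the constrained response follows the reduced solution.* Let $x$ be the state under $(\gamma^0,\bar u_2)$, and put $\chi=Hx=z-\Phi y$. By (2.11),

$$
\mathbb E\int_0^T(|x|^2+|\bar u_2|^2)\,ds\le cr^{-2},
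$$

with $c$ independent of $r$ and of the windows. The state equation then gives

$$
\mathbb E|\chi(s)-\chi(s')|^2\le cr^{-2}|s-s'|.
$$

Each component of $\chi$ is bounded by $r$ at its selected times. It follows that $\mathbb E|\chi(s)|^2\le cr^2$ on $[r^2,T]$. The same increment bound gives $\mathbb E|\chi(s)|^2\le c$ on $[0,r^2]$. Thus

$$
\mathbb E\int_0^T|\chi|^2ds+\mathbb E|\chi(T)|^2\le cr^2 .
$$

The process $y$ solves the reduced closed-loop equation with the additional input $A_{yz}\chi$, and $z=\Phi y+\chi$. Since $\Phi(T)=\Phi_T$, the right side of (3.4) converges as $r\downarrow0$ to the cost in (3.3). Hence $V_{\rm m}\le V_{\rm team}+\varepsilon$, and (1.3) completes the proof. ∎

**Remark 2.** The lower bound $V_{\rm team}$ applies to every pair of admissible controls. The value in both theorems is therefore unchanged if the leader also observes the noise or the follower's control. It is also unchanged if ties between nearly optimal responses are broken in her favor.

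### 3.3. Affine feedback and cross weights

Consider the scalar game

$$
dx=(u_1+u_2)\,ds+dW,\qquad x(0)=0,\qquad J_i=\mathbb E\int_0^1(x^2+u_i^2)\,ds.\tag{3.5}
$$

**Proposition 3.3.** In (3.5), $V_{\rm m}=V=0$, and no strategy attains this value. The open-loop Stackelberg value is positive. Every strategy $\gamma(s,x)=k(s)x+l(s)$ with bounded deterministic coefficients satisfies $\overline J_1(\gamma)\ge1/6$.

*Proof.* The controls $u_1=0$, $u_2=-\nu x$ give $J_1\le1/(2\nu)$. Thus $V_{\rm team}=0$, and Theorem 3.2 applies.

No sequence of control pairs can have $J_1\to0$ with $J_2$ bounded. Indeed, a weak limit would give $W=-\int_0^\cdot u_2\,ds$ for some $u_2\in\mathcal U_2$, which is impossible. This rules out $\overline J_1(\gamma)=0$. It also shows that the open-loop value is positive, since a bound on $u_1$ in $L^2$ bounds the follower's optimal cost.

Against an affine strategy, the follower's best response is $-P(s)x$ plus a deterministic term, where

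$$
\dot P=P^2-2kP-1,\qquad P(1)=0,\qquad P\ge0.
$$

The variance $v$ of the state satisfies $\dot v=2(k-P)v+1$ and $v(0)=0$. The leader's cost is at least $\iota:=\int_0^1(1+k^2)v\,ds$.

For $Y=Pv$ we have

$$
\dot Y=P(1-Y)-v,\qquad Y(0)=Y(1)=0.
$$

The function $1-Y$ solves a linear equation with nonnegative source $v$ and initial value $1$, so $Y<1$. Hence $\dot Y\ge-v$, and $Y(1)=0$ gives $Y\le\iota$. Consequently,

$$
\dot v=1+2kv-2Y\ge1-2\iota-(1+k^2)v,
$$

so $v(s)\ge(1-2\iota)s-\iota$. Integrating yields $\iota\ge\frac12-2\iota$, that is, $\iota\ge1/6$. ∎

Our constructions use the fact that (1.2) does not charge the leader for the follower's effort. To see what happens otherwise, let Assumptions 1 and 3 hold and replace $J_1$ by

$$
J_1^\times=J_1+\mathbb E\int_0^T|u_2|^2_{R_{12}}\,ds,\qquad R_{12}>0 .
$$

Denote the closed-loop and team values by $V^\times$ and $V^\times_{\rm team}$. The team problem is now uniformly convex and has a unique optimum $u_i=K_i(s)x^*$. Put $A_*=A+B_1K_1+B_2K_2$, and let

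$$
\dot P_*+A_*^\top P_*+P_*A_*+Q_2+K_2^\top R_2K_2=0,\qquad P_*(T)=M_2 .
$$

**Theorem 3.4.** We have $V^\times=V^\times_{\rm team}$ if and only if

$$
R_2K_2+B_2^\top P_*=0\quad\text{on }[0,T].\tag{3.6}
$$

*Proof.* If (3.6) holds, $P_*$ solves the follower's Riccati equation against $u_1=K_1x$. By completion of squares, his $\eta$-optimal responses converge in $L^2$ to the team control as $\eta\downarrow0$. The two values therefore agree.

Conversely, suppose that they agree. Choose strategies $\gamma_i$ and responses $u_2^i\in\mathcal R_{1/i}(\gamma_i)$ with $J_1^\times\to V^\times_{\rm team}$. By uniform convexity, both controls converge in $L^2$ to the team controls. The follower's realized costs $X_i$ then converge in $L^1$ to his realized team cost $X$. Itô's formula gives

$$
X=\mathbb EX+2\int_0^T\langle P_*x^*,\sigma\,dW\rangle.\tag{3.7}
$$

Regard all processes as functionals of the Brownian path. Fix $0<t<t'<T$ and a bounded $\mathbb R^{m_2}$-valued function $f$ of the path on $[0,t]$. Let $\vartheta$ be the minimum of $t'$ and the first time after $t$ at which $|W-W(t)|=1$. Set

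$$
v=f\,\mathbf 1_{(t,\vartheta]},\qquad \alpha=\sigma^\top(\sigma\sigma^\top)^{-1}B_2v.
$$

For $\varepsilon\in\mathbb R$, the equation $W^\varepsilon=W+\varepsilon\int_0^\cdot\alpha(s,W^\varepsilon)\,ds$ has an explicit adapted solution: add a constant drift from $t$ until the stopping rule applies. By Girsanov's theorem, its law has density

$$
\Lambda_\varepsilon=\exp\Big(\varepsilon\int_0^T\langle\alpha,dW\rangle-\frac{\varepsilon^2}2\int_0^T|\alpha|^2ds\Big)
$$

with respect to Wiener measure. This density is bounded above and away from zero.

Let $x^i$ be the state generated by $(\gamma_i,u_2^i)$. Since $\sigma\alpha=B_2v$, the admissible control $u_2^i(W^\varepsilon)+\varepsilon v(W^\varepsilon)$ generates the state $x^i(W^\varepsilon)$ under $\gamma_i$. Near optimality of $u_2^i$ therefore gives

$$
\mathbb E\Big[\Lambda_\varepsilon\Big(X_i+2\varepsilon\int_0^T\langle R_2u_2^i,v\rangle\,ds+\varepsilon^2\int_0^T|v|^2_{R_2}ds\Big)\Big]\ge\mathbb EX_i-\frac1i .
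$$

Let $i\to\infty$. The limiting left side is minimal at $\varepsilon=0$, so its derivative there vanishes. By (3.7), this means that

$$
\mathbb E\int_t^\vartheta\big\langle(R_2K_2+B_2^\top P_*)x^*,f\big\rangle\,ds=0 .
$$

Divide by $t'-t$ and let $t'\downarrow t$. Since $f$ is arbitrary, $(R_2K_2+B_2^\top P_*)(t)\,x^*(t)=0$ almost surely. The vector $x^*(t)$ is a nondegenerate Gaussian, so the matrix vanishes. Continuity gives (3.6). ∎

For example, if $Q_1=M_1=0$, then $K_1=K_2=0$ and $P_*(s)>0$ for $s<T$. In that case $V^\times>V^\times_{\rm team}$ whenever $B_2\ne0$.

## 4. Concluding Remarks

In the two cases considered, hiding the follower's control behind noise does not change the leader's closed-loop value. That value is obtained from one-player Riccati equations, without a forward-backward system for the leader.

Two special cases are worth recording.

- If $D_{2j}=0$, $G_2=0$ and $B_2\ne0$, Theorem 3.1 applies whenever the leader can affect the follower's cost.
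- Theorem 3.1 needs no nondegeneracy. It covers diffusions, pure-jump noise and deterministic systems.

The results rely on commitment and on unbounded controls. The follower cannot leave the game, and his cost may diverge as the leader approaches her value. In particular, we do not solve the bounded-gain problem of [4].

Several questions remain open. We have not treated the random coefficients and indefinite weights allowed in [12, 18], or followers whose every effective input also acts on the noise. Theorem 3.4 decides when a cross weight creates a gap, but does not compute the gap. Finally, a jump can carry the state out of a dead zone whatever the follower does, and we do not know whether Theorem 3.2 extends to jump diffusions.
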